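\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
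\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[States prepared by 3-manifolds]{The states prepared by 3-manifolds in Reshetikhin--Turaev theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a modular category and let $Z$ be its Reshetikhin--Turaev theory.
Every 3-manifold with boundary $\Si$ gives a vector in $Z(\Si)$.
We prove that these vectors span exactly the invariants of a finite group $G$, which consists of the ribbon autoequivalences of $\C$ up to a sign twist.
When the dimensions in $\C$ are positive, we determine when every invariant state can be approximated by the state of a single manifold.
For nontrivial $\C$, this happens if and only if $\C$ is not a Deligne product, has no nontrivial invertible objects, and gives some closed manifold a non-real invariant.
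We also compute the automorphism group of $Z$, the span of the vectors of coloured links, and the outcome of the universal construction for the invariant of closed manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Let $\C$ be a modular category over $\CC$. The Reshetikhin--Turaev construction attaches to $\C$ an invariant $\tau$ of closed 3-manifolds, a finite dimensional vector space $Z(\Si)$ for every closed surface $\Si$, and a vector $[M]\in Z(\Si)$ for every 3-manifold $M$ with boundary $\Si$ (our manifolds carry the usual extra structure which removes the anomaly, see Section \ref{prel}). We call the vectors $[M]$ \textit{manifold vectors}. To get all of $Z(\Si)$ one normally puts coloured ribbon graphs inside $M$. Here we ask what the manifolds give by themselves:\\
1. Which subspace of $Z(\Si)$ do the manifold vectors span? What changes if we allow coloured links, but no graphs?\\
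2. When can every vector of this subspace be approximated, up to a scalar, by the vector of one manifold?\\
3. What are the symmetries of $Z$, and when can $Z$ be recovered from $\tau$ by the universal construction?

An autoequivalence of $\C$ acts on $Z(\Si)$ by recolouring graphs, and so it fixes every manifold vector. The same is true for a ribbon equivalence $\C\to\C^{\eps}$, where $\C^{\eps}$ is the twist of $\C$ by the Koszul signs of a $\ZZ/2$-grading $\eps$. We call such equivalences \textit{signed autoequivalences}, and we denote the set of their isomorphism classes by $G$. If all simple objects have positive dimension then no signs can occur, and $G$ is the group of ribbon autoequivalences of $\C$. In Section \ref{colours} we will prove that there are no other linear constraints:
\begin{theorem}\label{main1}
For every surface $\Si$, the manifold vectors span the subspace $Z(\Si)^G$ of vectors fixed by $G$.
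\end{theorem}

The proof goes through the corresponding statement for links, which we prove in Section \ref{links}. An autoequivalence is called \textit{soft} if it fixes the isomorphism class of every object. We write $G_0\subseteq G$ for the group of soft braided autoequivalences.
\begin{theorem}\label{main2}
Let $M$ be a connected manifold with boundary $\Si$. The vectors of the coloured framed links in $M$ span $Z(\Si)^{G_0}$.
\end{theorem}
In particular, for connected $\Si$, the links in $\Si\times[0,1]$ span the commutant of $G_0$ in $\End Z(\Si)$.

Question 2 is not a linear question, since no operation on manifolds adds their vectors. Our main result answers it for all categories with positive dimensions, and so for all unitary ones. Recall that $\C$ is \textit{prime} if it is not the Deligne product of two nontrivial modular categories.
\begin{theorem}\label{main3}
Assume that $\C\neq Vec$ and that all simple objects of $\C$ have positive dimension.\\
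1. The scalar multiples of manifold vectors are Zariski dense in $Z(\Si)^G$ for every $\Si$ if and only if $\C$ is prime and has no invertible object other than $\one$.\\
2. They are dense in $Z(\Si)^G$ in the usual topology for every $\Si$ if and only if, in addition, $\tau$ takes a non-real value on some closed manifold. This holds, for example, if the Gauss sum of $\C$ is not real.\\
In both parts, if the conditions do not hold then density fails already for the torus.
\end{theorem}

For Question 3, let $\Aut(Z)$ be the group of monoidal natural automorphisms of $Z$, considered as a functor on cobordisms without graphs. Let $V_{\tau}(\Si)$ be the vector space freely generated by the manifolds with boundary $\Si$, modulo the kernel of the pairing $(M,M')\mapsto\tau(M\cup_{\Si}M')$. In Section \ref{automorphisms} we will prove:
\begin{theorem}\label{main4}
The natural map $G\to\Aut(Z)$ is a bijection, and $\Aut(Z)$ is finite. We have $V_{\tau}(\Si)\cong Z(\Si)^G$. The maps $V_{\tau}(\Si)\ot V_{\tau}(\Si')\to V_{\tau}(\Si\sqcup\Si')$ are all bijective if and only if $G$ is trivial.
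\end{theorem}
Thus, in the setting of Theorem \ref{main3}, every state on every surface can be approximated by single manifolds exactly when the conditions of Part 2 hold and $\C$ has no nontrivial ribbon autoequivalence.

The closest earlier work on Question 2 is that of Salton, Swingle and Walter \cite{SSW}, who considered unions of tori in two families of theories. For abelian Chern--Simons theory they found the stabilizer states. For $SO(3)$ Chern--Simons theory at suitable prime roots of unity they showed that every state can be approximated, and they called this property state universality. Their proof rests on the density of the mapping class group representations, due to Larsen and Wang \cite{LW}. We use no information about the image of the mapping class group.

The universal construction is due to Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}, who applied it to manifolds with links. For a unitary theory, general duality theorems suggest that the manifold vectors should span the invariants of \textit{some} compact group. See Doplicher and Roberts \cite{DR}, Schrijver \cite{Sch} and, for field theories, McNamara and Wang \cite{MW}. Theorems \ref{main1} and \ref{main4} identify the group, and they need no unitarity. Nontrivial soft autoequivalences were found by Davydov \cite{Dav}, and Kobayashi and Barkeshli \cite{KB} showed in examples that they act nontrivially in higher genus. Theorem \ref{main4} shows that they always act faithfully.

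Several of our tools are borrowed. The idea of combining rigidity with the invariant theory of the gauge group comes from Davidovich, Hagge and Wang \cite{DHW} and Hagge and Titsworth \cite{HT}; for Hopf algebras it appears in \cite{DKS}. We apply it to covariants, and realize these by links. Lemma \ref{orbit} is a version of an argument of Lov\'asz for weighted graphs \cite{Lov}. Lemma \ref{invertible} uses the symmetry principle of Kirby and Melvin \cite{KM}, and Lemma \ref{interior} uses the accessibility argument of control theory \cite{JS}.

The paper is organized as follows. Section \ref{prel} contains preliminaries. In Section \ref{gauge} we study the gauge group. Theorems \ref{main2}, \ref{main1} and \ref{main4} are proved in Sections \ref{links}, \ref{colours} and \ref{automorphisms}. In Section \ref{obstructions} we show that the conditions of Theorem \ref{main3} are necessary, and in Sections \ref{zariski} and \ref{usual} that they are sufficient. Section \ref{examples} contains examples.

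\section{Preliminaries}\label{prel}
\subsection{Modular categories}
We refer to \cite{EGNO} for the basic notions. Let $\{X_a\}_{a\in I}$ represent the simple objects of $\C$, with $X_0=\one$. We write $d_a$ for their dimensions, $\theta_a$ for their twists and $N_{ab}^c$ for the fusion coefficients. We fix a square root $D$ of $\sum_a d_a^2$, and take it positive if the $d_a$ are positive. The Kirby colour is $\omega=\sum_a d_aX_a$. We write $S_{ab}$ for the value of the Hopf link, and $s(a,b)=S_{ab}/d_ad_b$. Then
\begin{equation}\label{orth}
\sum_a S_{ab}S_{ac}=D^2\delta_{b^*,c}.
\end{equation}

Two objects \textit{centralize} each other if their double braiding is the identity. Assume for a moment that all $d_a$ are positive. They are then the Frobenius--Perron dimensions, so $d_a\geq1$, with equality exactly when $X_a$ is invertible. Moreover, $s(a,b)$ is an average, with positive weights, of the eigenvalues of the double braiding, and these are roots of unity. Hence $s(a,b)=1$ if and only if $X_a$ and $X_b$ centralize each other.

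We will use the following results.\\
(A) There are only finitely many isomorphism classes of tensor functors between two fusion categories over $\CC$ (\cite[Theorem 2.31]{ENO}).\\
(B) A fusion subcategory of $\C$ whose centralizer is trivial is equal to $\C$. If a fusion subcategory $\D$ meets its centralizer $\D'$ trivially, then both are modular and $\C\cong\D\boxtimes\D'$ (\cite[Theorems 3.2 and 4.2]{Mu}).

\subsection{The Reshetikhin--Turaev theory}
We follow \cite[Chapter IV]{Tu}. A \textit{surface} is closed and oriented, and has a Lagrangian subspace in its first homology. A \textit{manifold} is compact, oriented and three dimensional, and has an integer weight. Neither has to be connected. With these conventions $Z$ is a symmetric monoidal functor. Changing the weight multiplies a vector by a power of $\kappa=D^{-1}\sum_a\theta_ad_a^2$. Links are framed and oriented.

A closed coloured ribbon graph $\Ga$ in a manifold $M$ with boundary $\Si$ gives a vector $[M,\Ga]\in Z(\Si)$. If $M$ is closed this is a number $\tau(M,\Ga)$. These vectors satisfy the local relations of the graphical calculus of $\C$.

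For a triple $t=(a,b,c)$ with $N_{ab}^c\neq0$ we put $V_t=\Hom(X_c,X_a\ot X_b)$, and we identify $V_t^*$ with $\Hom(X_a\ot X_b,X_c)$ by composition. A \textit{skeleton} is a ribbon graph whose edges are coloured by $I$, and whose coupons are trivalent and not yet coloured. A coupon may be a \textit{split} of type $t$ (with $c$ incoming and $a,b$ outgoing) or a \textit{merge} of type $t$ (with $a,b$ incoming and $c$ outgoing). We let $V(\Ga)$ be the tensor product of one copy of $V_t$ for each split of type $t$, and one copy of $V_t^*$ for each merge of type $t$. We have a linear map
$$V(\Ga)\to Z(\Si),\qquad u\mapsto[M,\Ga(u)].$$

We list the standard properties which we need.\\
(Z1) The vectors $[M,\Ga]$ span $Z(\Si)$. Gluing and applying $\tau$ gives a perfect pairing between $Z(\Si)$ and $Z(-\Si)$.\\
(Z2) In $S^3$, the number $D\tau(S^3,\Ga)$ is the evaluation $\langle\Ga\rangle$ of $\Ga$ in $\C$. If $M_K$ is the result of surgery on a link $K\subseteq M$ with $m$ components, then $[M_K,\Ga]=D^{-m}\kappa^j[M,\Ga\cup K(\omega)]$, where the integer $j$ does not depend on $\Ga$.\\
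(Z3) Parallel fibres in $S^2\times S^1$ coloured by $Y_1,\ldots,Y_m$ have the invariant $\dim\Hom(\one,Y_1\ot\cdots\ot Y_m)$.\\
(Z4) If $M$ is a regular neighbourhood of a skeleton $\Ga$, then $V(\Ga)\to Z(\partial M)$ is injective.\\
(Z5) Remove two balls from $(M,\Ga)$ and glue the two new spheres, obtaining $(M',\Ga')$. If the balls do not meet $\Ga$ then $[M',\Ga']=D[M,\Ga]$. If each meets $\Ga$ in an unknotted arc of colour $a$, then $[M',\Ga']=(D/d_a)[M,\Ga]$. If they are neighbourhoods of a split and of a merge of the same type $(a,b,c)$, then
$$[M',\Ga']=(D/d_c)\sum_i[M,\Ga(e_i,e^i)],$$
where the two coupons are coloured by dual bases.

Property (Z5) is the gluing axiom for a sphere with at most three marked points. In (Z1) it is enough to take graphs of the form $\Ga(u)$ with $\Ga$ a skeleton. Indeed, we may assume that the edges have simple colours. After bending edges, and adding edges of colour $0$, every coupon is a morphism between two nonempty tensor products of the $X_a$. Such a morphism is a sum of compositions of merges and splits.

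We will often use the following consequence of (Z2) and (Z5). Two connected manifolds with the same boundary are related by surgery on a link \cite{Rob}, and any manifold can be made connected by connected sums. Therefore:\\
(Z6) Let $M$ be connected, let $\partial M'=\partial M$ and let $L'\subseteq M'$ be a link. There is a link $L\cup K\subseteq M$ and a constant $c\neq0$ such that $[M',L'(\ba)]=c[M,L(\ba)\cup K(\omega)]$ for every colouring $\ba$.

\subsection{Signed autoequivalences}
A \textit{grading} is a function $\eps:I\to\{\pm1\}$ such that $\eps_a\eps_b=\eps_c$ whenever $N_{ab}^c\neq0$. Give the category $sVec$ of super vector spaces the trivial twist, so that the odd line $\Pi$ has dimension $-1$. We let $\C^{\eps}\subseteq\C\boxtimes sVec$ be the subcategory whose simple objects are $X_a\boxtimes\one$ for $\eps_a=1$ and $X_a\boxtimes\Pi$ for $\eps_a=-1$. As a monoidal category it is identified with $\C$. It is modular, with dimensions $\eps_ad_a$, twists $\theta_a$, and the same $D$ and $\kappa$.

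A graph $\Ga$ whose edges have simple colours has a shadow in $sVec$. Since $sVec$ is symmetric, the value $\sigma(\Ga)=\pm1$ of the shadow does not depend on the embedding of $\Ga$, and it is multiplicative under disjoint union. For a knot of colour $a$ it is $\eps_a$. On a surgery component this sign cancels the sign in the Kirby colour of $\C^{\eps}$. So the invariant of $\C^{\eps}$ is
\begin{equation}\label{twist}
\tau^{\eps}(M,\Ga)=\sigma(\Ga)\tau(M,\Ga).
\end{equation}

\begin{definition}
A \textit{signed autoequivalence} of $\C$ is a grading $\eps$ together with a ribbon equivalence $F:\C\to\C^{\eps}$. It acts on $Z(\Si)$ by
$$F\cdot[M,\Ga]=\sigma(F\Ga)[M,F\Ga].$$
\end{definition}
By \eqref{twist} this rule preserves the pairing of (Z1). It therefore gives a well defined invertible operator, which depends only on the isomorphism class of $F$. These operators form an element of $\Aut(Z)$, and in particular they fix the manifold vectors. If $F(X_a)\cong X_{\gamma a}$ then
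\begin{equation}\label{signs}
d_a=\eps_{\gamma a}d_{\gamma a}.
\end{equation}
Hence $\eps$ is determined by the permutation $\gamma$, and it is trivial if all dimensions are positive. By (A), the set $G$ is finite.

\section{The gauge group}\label{gauge}
The associator of $\C$ is a collection of linear maps
$$\alpha_{abc}^z:\bigoplus_eV_{(a,b,e)}\ot V_{(e,c,z)}\to\bigoplus_fV_{(b,c,f)}\ot V_{(a,f,z)}.$$
Its inverse $\beta$ is a collection of maps in the opposite direction, and the braiding $\rho$ is a collection of maps $V_{(a,b,c)}\to V_{(b,a,c)}$. Let $\N$ be the vector space of all triples $(\alpha,\beta,\rho)$ of this shape, and let $x_{\C}\in\N$ be the triple of $\C$. The reductive group $\GG=\prod_tGL(V_t)$ acts on $\N$.

An element of $\GG$ is the same as a natural automorphism $J$ of the bifunctor $\ot$. It lies in the stabilizer $\GG_{\C}$ of $x_{\C}$ exactly when $(\Id,J)$ is a braided autoequivalence. We get a surjection $\GG_{\C}\to G_0$, for which the maps $V(\Ga)\to Z(\Si)$ are equivariant. Its kernel is the torus $B$ of the elements which act on $V_{(a,b,c)}$ by $\mu_a\mu_b\mu_c^{-1}$, for some $\mu:I\to\CC^{\times}$. Notice that $B$ acts trivially on $\N$.

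The next lemma is known (compare \cite{DHW,HT}). We include a proof in our setting.
\begin{lemma}\label{closed}
The orbit $\GG x_{\C}$ is closed.
\end{lemma}
\begin{proof}
Let $y=(\alpha,\beta,\rho)$ be a point of its closure. Then $\alpha$ is invertible and satisfies the pentagon equation. It is therefore another associator for the bifunctor $\ot$ on the abelian category $\C$, and defines a monoidal category $\C_y$ with unit $\one$ (see \cite[Definition 2.1.1]{EGNO}).

We claim that $\C_y$ is rigid. The block of $\alpha_{a\,a^*a}^a$ with $e=f=0$ is a map between two lines. Its composition with the corresponding block of $\beta$ is a $\GG$-invariant function on $\N$. This function does not vanish at $x_{\C}$, because $X_{a^*}$ is both a left and a right dual of $X_a$ in $\C$. So it does not vanish at $y$. We can therefore choose $\one\to X_a\ot X_{a^*}$ and $X_{a^*}\ot X_a\to\one$ so that the zigzag composition on $X_a$ is the identity in $\C_y$. The zigzag on $X_{a^*}$ is then a nonzero idempotent, and so it is the identity as well. Applying this to all $a$ proves the claim.

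Thus $\C_y$ is a fusion category. The stabilizer of $\alpha$, modulo $B$, embeds in the group of tensor autoequivalences of $\C_y$, which is finite by (A). So the stabilizer of $y$ has dimension $\dim B$. All the orbits in the closure have the same dimension, and hence there is only one.
\end{proof}

A \textit{covariant} is a $\GG$-equivariant polynomial map from $\N$ to a finite dimensional rational representation of $\GG$.
\begin{corollary}\label{covariants}
Let $V$ be such a representation, and let $u\in V$ be fixed by $\GG_{\C}$. Then $u=P(x_{\C})$ for some covariant $P:\N\to V$.
\end{corollary}
\begin{proof}
The formula $Jx_{\C}\mapsto Ju$ defines an equivariant regular map on the orbit. Since the orbit is closed, the restriction $\CC[\N]\ot V\to\CC[\GG x_{\C}]\ot V$ is surjective. Since $\GG$ is reductive, it is surjective on invariants.
\end{proof}

\section{Coloured links, and a proof of Theorem \ref{main2}}\label{links}
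The contractions of classical invariant theory can be performed on manifolds, by gluing spheres. This gives the following lemma.
\begin{lemma}\label{realize}
Let $\Ga$ be a skeleton in $M$, and let $P:\N\to V(\Ga)$ be a covariant. There are coloured links $L_j$ in manifolds $M_j$ with $\partial M_j=\partial M$, and scalars $c_j$, such that
$$[M,\Ga(P(x_{\C}))]=\sum_jc_j[M_j,L_j].$$
They depend only on $M$, $\Ga$, $P$, the number $D$ and the dimensions $d_a$.
\end{lemma}
\begin{proof}
The space $\N$ is a direct sum of tensor products of the spaces $V_t$ and $V_t^*$, and we call the components of a point of $\N$ its blocks. By the first fundamental theorem for a product of general linear groups, $P$ is a linear combination of covariants of the following form. We take a tensor product of blocks and of identity tensors in $V_t\ot V_t^*$, contract some factors $V_t$ with factors $V_t^*$, and match the remaining factors with those of $V(\Ga)$. We may assume that $P$ has this form.

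A matrix coefficient of $\alpha_{abc}^z$ is the scalar endomorphism of $X_z$ given by two splits followed by two merges. Closing it up, we get a tetrahedral skeleton $\Theta$ in $S^3$ such that the block is $D/d_z$ times the functional $u\mapsto\tau(S^3,\Theta(u))$. In the same way the blocks of $\beta$ are given by tetrahedra, the blocks of $\rho$ by theta graphs with one crossing, and the identity tensors by theta graphs.

Take the disjoint union of $(M,\Ga)$ with one such copy of $S^3$ for each tensor which occurs in $P$. The contractions and the matching divide all the coupons into pairs, each consisting of a split and a merge of the same type. Up to the factors just described, $[M,\Ga(P(x_{\C}))]$ is the vector of this union, where we sum over dual bases in every pair. Now apply (Z5) to each pair. No coupons remain, and so the resulting graph is a link.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
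A soft autoequivalence does not change the colours of a link, and so it fixes its vector. Conversely, choose finitely many skeletons $\Ga_i$ such that $\bigoplus_iV(\Ga_i)\to Z(\Si)$ is surjective. The group $\GG_{\C}$ is an extension of a finite group by a torus, so this map is also surjective on $\GG_{\C}$-invariants. By Corollary \ref{covariants} and Lemma \ref{realize}, the image of every invariant of $V(\Ga_i)$ is a linear combination of vectors of links. By (Z6) we can move these links into the given manifold $M$.
\end{proof}

We will also need the case of Lemma \ref{realize} in which $M$ is empty.
\begin{lemma}\label{compare}
Let $\C'$ be a modular category whose simple objects $X'_a$ are indexed by $I$, with the same fusion coefficients, dimensions and $D$ as $\C$. Assume that $\C$ and $\C'$ give the same invariant to every coloured link in every closed manifold. Then there is a ribbon equivalence $\C\to\C'$ which sends $X_a$ to $X'_a$.
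\end{lemma}
\begin{proof}
Identify the spaces $V_t$ of the two categories in any way, so that $x_{\C}$ and $x_{\C'}$ lie in the same space $\N$. By Lemma \ref{realize}, every invariant polynomial has the same value at these two points. Invariants separate closed orbits, so by Lemma \ref{closed} the points are in one orbit. This gives a braided equivalence with $X_a\mapsto X'_a$. It preserves the twists, since these can be read from framed unknots.
\end{proof}

\section{Removing the colours, and a proof of Theorem \ref{main1}}\label{colours}
Let $L$ be a link with $m$ ordered components in a manifold $M$ with boundary $\Si$. We define
$$\phi_{M,L}:I^m\to Z(\Si),\qquad\phi_{M,L}(\ba)=(d_{a_1}\cdots d_{a_m})^{-1}[M,L(\ba)].$$
A function $I^m\to Z(\Si)$ is called \textit{geometric} if it is a scalar multiple of some $\phi_{M,L}$. For $m=0$ these are the multiples of manifold vectors.

Let $T$ be the boundary of a solid torus, and let $u_a\in Z(T)$ be $d_a^{-1}$ times the vector of the core coloured by $a$. We write $T_m$ for the disjoint union of $m$ copies of $T$. The vectors $u_{\ba}=u_{a_1}\ot\cdots\ot u_{a_m}$ form a basis of $Z(T_m)$. By passing to the exterior of $L$, we see that $\phi$ is geometric if and only if $u_{\ba}\mapsto\phi(\ba)$ is a multiple of the map of a cobordism from $T_m$ to $\Si$. In particular we identify $Z(-T_m)$ with the space of functions $I^m\to\CC$, and then the geometric functions are the multiples of manifold vectors.

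If $F\in G$ induces the permutation $\gamma$ of $I$, then \eqref{signs} gives
\begin{equation}\label{equivariance}
F\cdot\phi(\ba)=\phi(\gamma\ba)
\end{equation}
for every geometric $\phi$. In particular $F\cdot u_a=u_{\gamma a}$.

\begin{lemma}\label{operations}
1. The functions $1$, $\delta_{a,0}$, $\delta_{a,b}d_a^{-2}$, $N_{ab}^c/d_ad_bd_c$ and $s(a,b)$ are geometric.\\
2. If $\phi:I^m\to Z(\Si)$ and $\psi:I^m\to Z(\Si')$ are geometric, then so is $\ba\mapsto\phi(\ba)\ot\psi(\ba)$. So is the composition of $\phi$ with the map of a cobordism.\\
3. If $\phi$ is geometric then so is $\sum_ad_a^2\phi(a,a_2,\ldots,a_m)$.\\
4. If $\phi$ is geometric and $i_1,\ldots,i_m\in\{1,\ldots,r\}$, then $\bb\mapsto\phi(b_{i_1},\ldots,b_{i_m})$ is a geometric function on $I^r$. In particular, $d_a^{-2}$ is geometric.
\end{lemma}
\begin{proof}
For Part 1 take the unknot, then one, two or three suitably oriented fibres in $S^2\times S^1$, and finally the Hopf link. For Part 2 take the disjoint union, and join the $i$-th components of the two links by (Z5), for every $i$. The statement about cobordisms is clear. Part 3 is surgery on the first component.

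For Part 4, notice first that we can permute the variables, and that we can add an unused variable by adding a small unknot. The function in question is
$$\sum_{\ba}\Big(\prod_jd_{a_j}^2\Big)\phi(\ba)\prod_j\delta_{a_j,b_{i_j}}d_{a_j}^{-2},$$
which is geometric by Parts 1--3.
\end{proof}

Let $\A_m(\Si)$ be the linear span of the geometric functions $I^m\to Z(\Si)$, and let $\A_m=\A_m(\emptyset)$. Then $\A_m$ is a unital algebra of functions on the finite set $I^m$, and $\A_m(\Si)$ is an $\A_m$-module. The algebra $\A_m$ contains the characteristic function of the support of any of its elements. In particular $\delta_{a,b}\in\A_2$.

Let $\Omega$ be the group of the permutations of $I$ which preserve every function in every $\A_m$. Let $r=|I|$, and fix a tuple $\mathbf{e}\in I^r$ which lists every label once.
\begin{lemma}\label{orbit}
The characteristic function of $\Omega\mathbf{e}$ belongs to $\A_r$.
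\end{lemma}
\begin{proof}
Let $O$ be the set of tuples which $\A_r$ does not separate from $\mathbf{e}$. Its characteristic function is in $\A_r$, and $\Omega\mathbf{e}\subseteq O$. Since $\delta_{a,b}\in\A_2$, every element of $O$ has distinct entries, and is thus $\gamma\mathbf{e}$ for a permutation $\gamma$. Any $\ba\in I^m$ can be written as $(e_{i_1},\ldots,e_{i_m})$. Part 4 of Lemma \ref{operations} then shows that $f(\gamma\ba)=f(\ba)$ for $f\in\A_m$. So $\gamma\in\Omega$.
\end{proof}

\begin{lemma}\label{lift}
Every $\gamma\in\Omega$ is induced by a signed autoequivalence.
\end{lemma}
\begin{proof}
Since $\gamma$ preserves $\delta_{a,0}$ and $d_a^{-2}$, it fixes $0$, and there are signs $\eps$ which satisfy \eqref{signs}. Since it preserves $N_{ab}^c/d_ad_bd_c$, we have
$$N_{\gamma a,\gamma b}^{\gamma c}=\eps_{\gamma a}\eps_{\gamma b}\eps_{\gamma c}N_{ab}^c.$$
Fusion coefficients are nonnegative. Therefore $\gamma$ preserves them, and $\eps$ is a grading. Index the simple objects of $\C^{\eps}$ by $X'_a=X_{\gamma a}$. Then $X'_a$ has dimension $d_a$. For a link $L$ in a closed manifold $M$, Equation \eqref{twist} gives
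$$\tau^{\eps}(M,L(\gamma\ba))=\Big(\prod_i\eps_{\gamma a_i}d_{\gamma a_i}\Big)\phi_{M,L}(\gamma\ba)=\Big(\prod_id_{a_i}\Big)\phi_{M,L}(\ba)=\tau(M,L(\ba)).$$
We can thus apply Lemma \ref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $v\in Z(\Si)^G$. By Theorem \ref{main2} it is a linear combination of vectors of coloured links. By Part 4 of Lemma \ref{operations} we can then write $v=\phi(\mathbf{e})$ with $\phi\in\A_r(\Si)$. Lemma \ref{lift} and \eqref{equivariance} show that $\phi(\gamma\mathbf{e})=v$ for every $\gamma\in\Omega$. Multiply $\phi$ by the characteristic function of $\Omega\mathbf{e}$, and apply Part 3 of Lemma \ref{operations} to all the variables. We find that $|\Omega|\,(\prod_{a\in I}d_a^2)\,v$ lies in $\A_0(\Si)$, which is the span of the manifold vectors.
\end{proof}

Taking $\Si=-T_m$ we get:
\begin{corollary}\label{functions}
The algebra $\A_m$ consists of all the $G$-invariant functions on $I^m$. In particular, two labels $a,b$ satisfy $\tau(M,K(a))/d_a=\tau(M,K(b))/d_b$ for every knot $K$ in every closed manifold $M$ if and only if they are in the same $G$-orbit.
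\end{corollary}

\section{Automorphisms of the theory, and a proof of Theorem \ref{main4}}\label{automorphisms}
\begin{lemma}
The map $G\to\Aut(Z)$ is injective.
\end{lemma}
\begin{proof}
Two signed autoequivalences with the same action on $Z(T)$ induce the same permutation, and so they have the same grading. They thus differ by an element of $G_0$. It is therefore enough to show that if $J\in\GG_{\C}$ acts trivially on every $Z(\Si)$ then $J\in B$.

By (Z4), $J$ acts trivially on $V(\Ga)$ for every skeleton $\Ga$. For a theta graph $V(\Ga)=V_t\ot V_t^*$, so $J$ acts on $V_t$ by a scalar $\lambda_t$. Let $\partial$ be the homomorphism from the free abelian group on the triples $t$ to $\ZZ^I$ given by $\partial(a,b,c)=[a]+[b]-[c]$. For $\sum_tn_tt\in\ker\partial$, take $n_t$ splits of type $t$ if $n_t>0$, and $-n_t$ merges of type $t$ if $n_t<0$. Every colour has as many incoming ends as outgoing ends, so we can join these coupons into a skeleton. Hence $\prod_t\lambda_t^{n_t}=1$. The character $\lambda$ thus factors through the image of $\partial$. Since $\CC^{\times}$ is divisible it extends to $\ZZ^I$, and this says that $J\in B$.
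\end{proof}

\begin{lemma}
The map $G\to\Aut(Z)$ is surjective.
\end{lemma}
\begin{proof}
Let $g\in\Aut(Z)$. Its action on $Z(T)$ preserves the multilinear forms given by the elements of $\A_m$. Among them are $\delta_{a,b}$ and $\delta_{a,b}\delta_{b,c}$. So $g$ preserves the product $u_au_b=\delta_{a,b}u_a$, and it permutes the primitive idempotents $u_a$. The permutation lies in $\Omega$. By Lemma \ref{lift} there is an $F\in G$ such that $g'=F^{-1}g$ fixes every $u_a$. By naturality $g'$ fixes the vector of every coloured link. By Theorem \ref{main2} it fixes $Z(\Si)^{G_0}$ for every $\Si$.

Take finitely many vectors $v_i\in Z(\Si_i)$, and consider $v=(v_i)\in\bigoplus_iZ(\Si_i)$. A $G_0$-invariant polynomial on this space is a sum of polynomials given by $G_0$-invariant vectors in tensor products of the $Z(-\Si_i)$. It is therefore invariant under $g'$. Invariants separate the orbits of a finite group, so $g'v\in G_0v$. Since this holds for every finite family and $G_0$ is finite, $g'$ is the action of some $F_0\in G_0$. Then $g$ is the action of the signed autoequivalence $F\circ F_0$.
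\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
The two lemmas prove the first statement. In particular $G$ is a finite group, and $Z(-\Si)$ is the representation dual to $Z(\Si)$. The pairing between $Z(\Si)^G$ and $Z(-\Si)^G$ is thus perfect, and Theorem \ref{main1} gives $V_{\tau}(\Si)\cong Z(\Si)^G$. If $G$ is trivial then $V_{\tau}=Z$. Otherwise $G$ acts nontrivially on some $Z(\Si)$. The identity of $Z(\Si)$ then lies in $Z(-\Si\sqcup\Si)^G$, but not in $Z(-\Si)^G\ot Z(\Si)^G$.
\end{proof}

\section{Obstructions to density}\label{obstructions}
From here until Section \ref{examples} we assume that $\C\neq Vec$ and that all $d_a$ are positive. In this section we prove the ``only if'' parts of Theorem \ref{main3}.

\begin{lemma}
If $\C$ is not prime, then the multiples of manifold vectors are not Zariski dense in $Z(T)^G$.
\end{lemma}
\begin{proof}
If $\C=\C_1\boxtimes\C_2$ then $Z(T)=Z_1(T)\ot Z_2(T)$, and every manifold vector is a tensor of rank at most one. The empty solid torus gives $u_0\ot u_0$. Surgery on its core gives a multiple of $w_1\ot w_2$, where $w_i$ is the core coloured by the Kirby colour of $\C_i$. If both factors are nontrivial, the sum of these two invariant vectors has rank two.
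\end{proof}

\begin{lemma}\label{invertible}
If $\C$ has a nontrivial invertible object, then the geometric functions $I\to\CC$ are not Zariski dense among the $G$-invariant functions.
\end{lemma}
\begin{proof}
Let $X_g$ be invertible of prime order $\ell$, and let $n$ be the order of $\theta_g$. The double braiding of $X_g$ with $X_b$ is an $\ell$-th root of unity $\chi(b)$. By modularity $\chi(a)\neq1$ for some $a$. We will show that every geometric function $f$ satisfies
\begin{equation}\label{relation}
f(0)\,f(a)\,\big(f(g)^n-f(0)^n\big)=0.
\end{equation}
This is enough, because the invariant function $f(b)=1+\delta_{b,0}$ does not satisfy it.

We may assume that $f(b)=d_b^{-1}\langle K(b)\cup L(\omega)\rangle$, where $K$ is a knot and $L$ is a link in $S^3$. Let $\Lambda$ be the linking matrix of $L$, and let $v$ be the vector of linking numbers of $K$ with the components of $L$. Since $X_g\ot\omega=\omega$, we can add $k_j$ parallel copies of the $j$-th component of $L$, coloured by $g$, without changing $f$. On the other hand, a sublink coloured by $g$ can be separated from a component of colour $b$ at the cost of $\chi(b)$ to the power of their linking number, and by itself it evaluates to a power of $\theta_g$.

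Suppose that $\Lambda k+v\equiv0$ mod $\ell$ for some $k$. Colour $K$ by $g$, and separate it from $L$ together with the added copies. We get $f(g)=\theta_g^qf(0)$ for some $q$, and \eqref{relation} holds. If there is no such $k$ then, since $\Lambda$ is symmetric, there is a $k$ with $\Lambda k\equiv0$ and $k\cdot v\not\equiv0$. Separating the added copies gives $f(b)=\theta_g^q\chi(b)^{k\cdot v}f(b)$ for all $b$, with $q$ independent of $b$. So $f(0)f(a)=0$.
\end{proof}

Finally, assume that $\tau$ is real on all closed manifolds. By Theorem \ref{main1} we can choose a basis of $Z(-T)^G$ which consists of manifold vectors, and use it as a system of coordinates on $Z(T)^G$. All the manifold vectors have real coordinates. Since $G$ fixes the label $0$ and $|I|>1$, we have $\dim Z(T)^G\geq2$. So their complex multiples are not dense in the usual topology.

\section{Zariski density}\label{zariski}
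In this section and in the next one we assume also that $\C$ is prime and that $d_a>1$ for $a\neq0$. We treat two cases together. Either $\KK=\CC$, or $\KK=\RR$ and $\tau$ takes a non-real value.

Let $X(\Si)$ be the Zariski closure of the set of complex multiples of manifold vectors, where $Z(\Si)$ is regarded as a $\KK$-vector space. Then $X(-\Si\sqcup\Si)$ is a Zariski closed submonoid of $\End Z(\Si)$. Its invertible elements form an algebraic group, and so its Zariski tangent space at the identity is a Lie algebra $\g(\Si)$ over $\KK$. Our goal is to show that $\g(\Si)=\End_GZ(\Si)$.

Let $\T_m$ be the Zariski tangent space of $X(T_m)$ at $u_{\bo}$, where $\bo=(0,\ldots,0)$. It is contained in $Z(T_m)^G$. We write its elements as $x=\sum_{\ba}x_{\ba}u_{\ba}$. Let $\phi:I^m\to\End Z(\Si)$ be geometric, with $\phi(\bo)=\Id$. The linear map $u_{\ba}\mapsto\phi(\ba)$ sends $X(T_m)$ into $X(-\Si\sqcup\Si)$ and $u_{\bo}$ to the identity. Therefore
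\begin{equation}\label{control}
x(\phi):=\sum_{\ba}x_{\ba}\phi(\ba)\in\g(\Si)\qquad\textrm{for all }x\in\T_m.
\end{equation}
We begin by producing elements of $\T_m$ with a large support.

\begin{lemma}\label{first}
There is a $y\in\T_1$ such that the objects $X_a$ with $y_a\neq0$ generate $\C$.
\end{lemma}
\begin{proof}
Let $w(z)=\sum_bd_b^{2-2z}u_b$. By Lemma \ref{operations}, $w(z)\in X(T)$ for all integers $z\geq0$. The value of a polynomial on $w(z)$, for real $z$, is a linear combination of exponentials $\lambda^z$ with $\lambda>0$. If it vanishes at all these integers then it vanishes identically. So $w(z)\in X(T)$ for all real $z$.

The map $u_b\mapsto\sum_ad_a^2s(a,b)u_a$ preserves $X(T)$ by Lemma \ref{operations}, and it sends $w(0)$ to $D^2u_0$ by \eqref{orth}. Differentiating at $z=0$, we find that $\T_1$ contains the vector with coefficients
$$y_a=d_a\sum_bS_{ab}\,d_b\log d_b.$$
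Using \eqref{orth} again, $\sum_ay_as(a,c)=D^2\log d_c$ for every $c$. Suppose that $X_c$ centralizes every $X_a$ with $y_a\neq0$. The left hand side is then the same for $c$ and for $0$. So $d_c=1$, and $c=0$. The lemma now follows from (B).
\end{proof}

\begin{lemma}\label{bracket}
Let $x\in\T_m$, $y\in\T_1$ and $1\leq i\leq m$. Then
$$\sum_{\ba,b}\big(s(a_i,b)-1\big)\,x_{\ba}y_b\;u_{\ba}\ot u_b\in\T_{m+1}.$$
\end{lemma}
\begin{proof}
Let $\lambda(a)$ and $\mu(a)$ be $d_a^{-1}$ times the operators on $Z(T)$ of a longitude and of a meridian coloured by $a$. These are geometric functions of $a$, equal to the identity for $a=0$. With suitable orientations, $\lambda(a)u_0=u_a$ and $\mu(a)u_b=s(a,b)u_b$. Write $\lambda(\ba)=\lambda(a_1)\ot\cdots\ot\lambda(a_m)$, and let $\Si=T\sqcup T_m\sqcup T$. By \eqref{control}, $\g(\Si)$ contains
$$\sum_{\ba}x_{\ba}\,\mu(a_i)\ot\lambda(\ba)\ot\Id\qquad\textrm{and}\qquad\sum_by_b\,\lambda(b)\ot\Id\ot\lambda(b).$$
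So it contains their commutator
$$\sum_{\ba,b}x_{\ba}y_b\,[\mu(a_i),\lambda(b)]\ot\lambda(\ba)\ot\lambda(b).$$
The functional $\pi$ on $Z(T)$ given by $\pi(u_a)=1$ is a multiple of the map of a cobordism. Hence $A\mapsto(\pi\ot\Id)(Au_{\bo})$ sends $X(-\Si\sqcup\Si)$ into $X(T_{m+1})$. It sends the identity to $u_{\bo}$, and so it sends $\g(\Si)$ into $\T_{m+1}$. It remains to notice that $\pi([\mu(a),\lambda(b)]u_0)=s(a,b)-1$.
\end{proof}

We write $\langle\ba\rangle$ for the fusion subcategory generated by $X_{a_1},\ldots,X_{a_m}$.
\begin{corollary}\label{generating}
There are $m$, $x\in\T_m$ and $\ba\in I^m$ such that $x_{\ba}\neq0$ and $\langle\ba\rangle=\C$.
\end{corollary}
\begin{proof}
Let $y$ be as in Lemma \ref{first}. Consider the graph whose vertices are the labels $a\neq0$ with $y_a\neq0$, where $a$ and $b$ are joined if $s(a,b)\neq1$. Suppose that it is not connected, and let $\D$ be generated by one of its components. The other vertices lie in $\D'$, so $\D$ and $\D'$ are both nontrivial. An object of $\D\cap\D'$ centralizes all the vertices, and therefore all of $\C$. So $\D\cap\D'$ is trivial. By (B) this contradicts the assumption that $\C$ is prime.

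We can thus list the vertices as $a_1,\ldots,a_m$ so that each vertex after the first is joined to an earlier one. Start with $y$, and apply Lemma \ref{bracket} $m-1$ times.
\end{proof}

\begin{proposition}\label{monoid}
If $\Si$ is connected then $X(-\Si\sqcup\Si)=\End_GZ(\Si)$.
\end{proposition}
\begin{proof}
Take $m$, $x$ and $\ba$ as in Corollary \ref{generating}. Let $\B$ be the $\KK$-span of the geometric functions $\phi:I^m\to\End Z(\Si)$ with $\phi(\bo)=\Id$. By \eqref{control}, $x(\B)\subseteq\g(\Si)$. The space $\B$ is a unital algebra under pointwise composition, and being finite dimensional it is closed under limits. It contains the scalar functions $\bb\mapsto d_{b_i}^{-2}$. As the dimensions are positive, it contains every real function of $(d_{b_1},\ldots,d_{b_m})$.

Let $Q(\bb)=\one\oplus\bigoplus_i(X_{b_i}\oplus X_{b_i}^*)$. Multiplication by $Q(\bb)$ on the Grothendieck ring of $\langle\bb\rangle$ has a symmetric, nonnegative and primitive matrix. The Perron--Frobenius theorem gives
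$$\lim_{n\to\infty}\Big(\frac{Q(\bb)}{\dim Q(\bb)}\Big)^n=\varpi(\bb):=\frac{1}{\dim\langle\bb\rangle}\sum_{X_c\in\langle\bb\rangle}d_cX_c.$$
Colouring a knot by $Q(\bb)^{\ot n}$ is the same as taking a sum of cables whose strands are coloured by the $b_i$, and this sum of cables does not depend on $\bb$. It follows that $\B$ contains the operator of any link in $\Si\times[0,1]$ in which some components are coloured by the $b_i$ and the others by $\varpi(\bb)$.

We can do the same in the disjoint union of $\Si\times[0,1]$ and $S^2\times S^1$. One fibre coloured by $\varpi(\bb)$ shows, by (Z3), that $\B$ contains the scalar function $1/\dim\langle\bb\rangle$. Hence $\B$ contains the characteristic function $\chi$ of the set of tuples with $\langle\bb\rangle=\C$. On this set $\varpi(\bb)=\omega/D^2$. By (Z6) we conclude that for \textit{every} geometric $\phi:I^m\to\End Z(\Si)$ there is a complex number $c\neq0$ with $c\chi\phi\in\B$.

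We claim that $\CC\chi\subseteq\B$. This needs a proof only for $\KK=\RR$. By (Z2), and since $D\kappa^{\pm1}$ are values of unknots coloured by $\omega$, our assumption on $\tau$ gives a link $K\subseteq S^3$ for which $\langle K(\omega)\rangle$ is not real. Placing $K$ in a ball we get $\langle K(\omega)\rangle\chi\in\B$, and this proves the claim.

So $\chi\phi\in\B$ for all $\phi\in\A_m(-\Si\sqcup\Si)$. Let $A\in\End_GZ(\Si)$. By Theorem \ref{main1} and Corollary \ref{functions}, we can take for $\phi$ the function which is equal to $A$ on the orbit $G\ba$ and to zero elsewhere. Then $\chi\phi=\phi$. Since $x$ is $G$-invariant, $x(\phi)=|G\ba|\,x_{\ba}A$. Therefore $\g(\Si)=\End_GZ(\Si)$. The closed subset $X(-\Si\sqcup\Si)$ of $\End_GZ(\Si)$ thus contains a neighbourhood of the identity, and so it is the whole space.
\end{proof}

The next lemma lets us pass from one surface to another.
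\begin{lemma}\label{transfer}
1. Let $m\geq1$, and let $\Si_m$ be a connected surface of genus $m$. Some cobordism induces a surjection $Z(\Si_m)^G\to Z(-T_m)^G$.\\
2. For every $\Si$ and $v\in Z(\Si)^G$ there are $m\geq1$ and a linear map $Z(-T_m)^G\to Z(\Si)^G$ which sends manifold vectors to multiples of manifold vectors, and whose image contains $v$.
\end{lemma}
\begin{proof}
1. Join the components of $-T_m$ by $m-1$ one-handles. The composition of this cobordism with its reverse is a connected sum of cylinders, which acts by a nonzero scalar by (Z5). So the reverse cobordism is surjective, and it is also surjective on invariants.

2. Fix a connected $M$ with boundary $\Si$. By Theorem \ref{main1} and (Z6) we have $v=\sum_jc_j[M,K_j(\omega)]$, and we may assume that the links $K_j$ are disjoint. Let $L$ be a link with $m\geq1$ components which contains all of them. Consider the map
$$f\mapsto\sum_{\ba}f(\ba)\,d_{a_1}^2\cdots d_{a_m}^2\,\phi_{M,L}(\ba).$$
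It has the first property by Lemma \ref{operations}. Let $f_j$ be the characteristic function of the colourings in which all the components outside $K_j$ have colour $0$. Then $\sum_jc_jf_j$ is invariant, and it is sent to $v$.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{main3}]
Take $\KK=\CC$. The vector $h$ of a handlebody with boundary $\Si_m$ is nonzero and invariant, so $\End_GZ(\Si_m)\cdot h=Z(\Si_m)^G$. By Proposition \ref{monoid} we get $X(\Si_m)=Z(\Si_m)^G$. Lemma \ref{transfer} gives the same equality first for $-T_m$ and then for all $\Si$.
\end{proof}

\section{The usual topology, and the end of the proof of Theorem \ref{main3}}\label{usual}
We now assume that $\tau$ takes a non-real value. Let $Y(\Si)\subseteq Z(\Si)^G$ be the closure of the multiples of manifold vectors in the usual topology.

\begin{lemma}\label{interior}
For $m\geq1$, the set $Y(\Si_m)$ has a nonempty interior in $Z(\Si_m)^G$.
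\end{lemma}
\begin{proof}
Write $W=Z(\Si_m)^G$. Restrict to $W$ the multiples of the maps of cobordisms from $\Si_m$ to itself, take the closure in the usual topology, and let $\mathcal{S}$ be the set of the invertible operators in this closure. It is a monoid which contains $\CC^{\times}$ and preserves $Y(\Si_m)$. By Proposition \ref{monoid} with $\KK=\RR$, it is Zariski dense in the real algebraic group $GL(W)$.

We first find a one-parameter semigroup in $\math c{S}$. Let $h$ be the vector of a handlebody, and let $\lambda(a)$ be $d_a^{-1}$ times the operator of a longitude of one handle, coloured by $a$. The vectors $\lambda(a)h$ are linearly independent, as they belong to the standard basis of $Z(\Si_m)$. Let $\delta>1$ be the minimum of $d_a$ for $a\neq0$, and let $\xi=\sum_{d_a=\delta}\lambda(a)$. This operator commutes with $G$, and it is not a scalar on $W$. By Lemma \ref{operations}, the operator
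$$R_n=\sum_ad_a^{-2n}\lambda(a)=\Id+\delta^{-2n}\big(\xi+o(1)\big)$$
is a multiple of the map of a cobordism. For $z\geq0$, the power of $R_n$ with exponent $\lfloor z\delta^{2n}\rfloor$ converges to $e^{z\xi}$. So $e^{z\xi}\in\mathcal{S}$.

Consider all the maps of the form
$$p(c,z_1,\ldots,z_k)=c\,g_0e^{z_1\xi}g_1\cdots e^{z_k\xi}g_k\qquad(c\in\CC^{\times},\ z_j>0),$$
where $g_j\in\mathcal{S}$. Choose such a map $p$, and a point of its domain, so that the real rank of the differential is as large as possible. Let $q$ be the value of $p$ at this point, and write the image of the differential as $Eq$, with $E\subseteq\End W$. For $g\in\mathcal{S}$, the map $p\,g\,p$, with independent variables in the two copies of $p$, is again of the same form. Its differential gives the subspace $E+\Ad(qg)E$. By maximality $\Ad(qg)E=E$.

Since $q\mathcal{S}$ is Zariski dense, $E$ is an ideal in the real Lie algebra $\CC\oplus\mathfrak{sl}(W)$. It contains $\CC$, and it has dimension at least three, as one sees from the map $ce^{z\xi}$. The real Lie algebra $\mathfrak{sl}(W)$ is simple, so $E=\End W$. Thus $\mathcal{S}$ has a nonempty interior, and so does $\mathcal{S}h\subseteq Y(\Si_m)$.
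\end{proof}

To pass from an open set to the whole space we use the two commutative products on $Z(-T_m)$, which are exchanged by the $S$-matrix.
\begin{lemma}\label{everything}
For $m\geq1$ we have $Y(-T_m)=Z(-T_m)^G$.
\end{lemma}
\begin{proof}
Write $Y=Y(-T_m)$. All the functions below are $G$-invariant functions on $I^m$, and $\|\cdot\|$ is the maximum norm. By Lemma \ref{operations}, $Y$ is closed under pointwise products, and under the invertible transformation
$$(\F f)(\bb)=\sum_{\ba}f(\ba)\prod_id_{a_i}^2s(a_i,b_i).$$
If $\delta_{\bo}$ is the characteristic function of $\bo$, then $\F\delta_{\bo}=1$.

By Lemmas \ref{interior} and \ref{transfer}, $Y$ has an interior point, and we may assume that this function vanishes nowhere. A sufficiently high power $f$ of it satisfies
\begin{equation}\label{ball}
fe^{h}\in Y\qquad\textrm{whenever }\|h\|<4.
\end{equation}
This property is preserved if we multiply $f$ by a nonzero scalar, or by $\prod_id_{a_i}^{-2n}$. Since $d_a>1$ for $a\neq0$, we may thus assume that $f=\delta_{\bo}+g$, where $g(\bo)=0$ and $\|\F g\|<1$.

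Take $h=i\vartheta(1-\delta_{\bo})$ with $|\vartheta|\leq\pi$ in \eqref{ball}. We see that $\delta_{\bo}-\zeta g$ is an interior point of $Y$ whenever $|\zeta|=1$. Hence the same holds for $1-\zeta\F g$. Choose $\eta>0$ such that $(1-\F g)e^h\in Y$ for $\|h\|<\eta$. For these $h$, and for every $n\geq1$, the set $Y$ contains
$$e^h\prod_{\zeta^n=1}(1-\zeta\F g)=e^h\big(1-(\F g)^n\big).$$
Letting $n\to\infty$ we get $e^h\in Y$. By taking powers we get $e^h\in Y$ for all $h$, and these functions are dense.
\end{proof}

Lemma \ref{everything} and Part 2 of Lemma \ref{transfer} give $Y(\Si)=Z(\Si)^G$ for every $\Si$. If the Gauss sum $D\kappa$ is not real, then $S^3$ with weight one has a non-real invariant. This finishes the proof of Theorem \ref{main3}.

\section{Examples}\label{examples}
\subsection{The $SU(2)$ theories}
Let $\C$ be the unitary modular category of $SU(2)$ at level $k\geq1$, with labels $0,\ldots,k$. Its braided autoequivalences were determined in \cite{EM}. The group $G$ is trivial unless $k\equiv2$ mod $4$ and $k\geq6$. In that case it has order two, and it exchanges $a$ with $k-a$ for odd $a$. So for these levels the universal construction applied to manifolds without links is not monoidal, and $V_{\tau}(T)$ has dimension $3(k+2)/4$ instead of $k+1$. For all the other levels it gives the whole theory. Since $X_k$ is invertible, density fails at every level.

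\subsection{The $SO(3)$ theories}
For odd $k\geq3$, the even labels form a modular category $\C$. The category of $SU(2)$ is the product of $\C$ with a semion category, so $G$ is trivial. The square of every simple object other than $\one$ contains the generator $X_2$. Hence $\C$ is prime and has no nontrivial invertible objects. The central charge $3k/(k+2)\pm1$ is not an integer, so the Gauss sum is not real. Therefore every state on every surface is a limit of multiples of manifold vectors. This extends the result of \cite{SSW} to all odd levels.

\subsection{Finite simple groups}
Let $\C$ be the Drinfeld center of $Vec_H$, where $H$ is a nonabelian finite simple group. Its only fusion subcategories are $Vec$, $Rep(H)$ and $\C$ (see \cite{NNW}). So it is prime, and it has no nontrivial invertible objects. The invariant of a connected closed manifold is $|\Hom(\pi_1M,H)|/|H|$, which is real. Here the multiples of manifold vectors are Zariski dense in every $Z(\Si)^G$, but they are not dense in $Z(T)^G$ in the usual topology.

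\subsection{Soft autoequivalences and signs}
Davydov \cite{Dav} found finite groups $H$ for which the center of $Vec_H$ has $G_0\neq1$. By Theorems \ref{main2} and \ref{main4}, for these categories the coloured links do not span all the spaces $Z(\Si)$.

Finally, the signs in Theorem \ref{main1} cannot be omitted. Let $\D$ be the unitary semion category, let $\eps$ be its nontrivial grading, and let $\C=\D\boxtimes\D^{\eps}$. The four simple objects of $\C$ are distinguished by their dimensions and twists. Since $\C$ is pointed, it follows that it has no nontrivial ribbon autoequivalence. However, exchanging the two generators gives a ribbon equivalence from $\C$ to its twist by the grading in which both generators are odd. So $G$ has order two, and the manifold vectors span a subspace of dimension three in the four dimensional space $Z(T)$.

\end{document}
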